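\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\tilde\rho}
\newcommand{\Bs}{\dot B^{1/2}_{2,\infty}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}_0}

\begin{document}
\title{\bf Global Well-Posedness with Small Critical Norms and Vacuum for Three-Dimensional Compressible Nematic Liquid Crystal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the Cauchy problem for the simplified compressible Ericksen--Leslie system in $\R^3$, with vacuum or non-vacuum far field. Li, Xu and Zhang obtained global classical solutions when the initial energy is small and $(u_0,\na d_0)$ is bounded in $\dot H^\beta$, $\beta>1/2$. We reach the critical exponent and remove the smallness of the energy. It suffices that $u_0$ be small in $\Bs$, that $\na d_0$ be small in $\dot B^{-1/4}_{4,\infty}$, and that the bounded initial density satisfy an integral smallness condition which allows vacuum and large oscillations. For a constant director this is a Fujita--Kato theorem for the compressible Navier--Stokes equations. We also show that smallness of the critical norm cannot be relaxed to boundedness, because a topologically nontrivial director forces blow-up in finite time, and that the density can become arbitrarily large for velocities arbitrarily small in $H^{1/2}$.

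\section{Introduction}
A nematic liquid crystal is a fluid whose rod-like molecules tend to point in a common direction. Its continuum theory is due to Ericksen \cite{Er} and Leslie \cite{Le}, and Lin \cite{Lin} proposed a simplified model which couples the Navier--Stokes equations with the harmonic map heat flow. We consider the compressible version of this model in $\R^3$:
\begin{align}
\rho_t+\dv(\rho u)&=0,\label{mass}\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P(\rho)&=\mu\Delta u+(\mu+\lambda)\na\dv u-\na d\cdot\Delta d,\label{mom}\\
d_t+u\cdot\na d&=\Delta d+|\na d|^2d.\label{dir}
\end{align}
Here $\rho\ge0$ is the density, $u$ is the velocity, and the unit vector $d$ is the director. We assume
\begin{equation}
\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad P(\rho)\triangleq A\rho^\gamma\quad(A>0,\ \gamma>1).
\end{equation}
Given a constant $\tr\ge0$ and a unit vector ${\bf 1}$, we prescribe
\begin{equation}\label{ic}
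(\rho,u,d)\to(\tr,0,{\bf 1})\ \text{ as }|x|\to\infty,\qquad (\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0).
\end{equation}
For constant $d$ this is the isentropic compressible Navier--Stokes system.

Local strong solutions with vacuum were constructed by Huang--Wang--Wen \cite{HWW}. The global theory for small data has followed two lines. The first uses critical spaces, after Fujita--Kato \cite{FK} and Kato \cite{Ka}. Danchin \cite{Da} treated the Navier--Stokes system with $u_0$ small in $\dot B^{1/2}_{2,1}$ and $\rho_0-\tr$ small in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$; see \cite{CD,CMZ} for $L^p$ versions and Hu--Wu \cite{HuWu} for liquid crystals. In these results the density is uniformly close to a positive constant.

The second line, which starts with Hoff \cite{Ho1,Ho2}, uses energy estimates. Huang--Li--Xin \cite{HLX} obtained global classical solutions of the Navier--Stokes system with vacuum and large oscillations, and Li--Xu--Zhang \cite{LXZ} did so for \eqref{mass}--\eqref{ic}; see \cite{LZ} for bounded domains. In \cite{LXZ} the initial energy $C_0$ must be small in terms of $\|(u_0,\na d_0)\|_{\dot H^\beta}$, where $\beta\in(1/2,1]$, and it is suggested in Remarks 1.3 and 1.4 there that these conditions may be optimal. More recent work replaces $C_0$ by scaling-invariant combinations of $C_0$ and norms at the $\dot H^1$ level. For the Navier--Stokes system with $\tr=0$ and $\rho_0\le\bar\rho$, Wen \cite{Wen} requires the smallness of
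\begin{equation}\label{wen}
\bar\rho^3C_0\big(\|\na u_0\|_{L^2}^2+\|P(\rho_0)\|_{L^2}^2\big)\big(1+\bar\rho^{3+\gamma}C_0^2\big);
\end{equation}
see also \cite{XZ1}, and \cite{XZ3} for non-isothermal liquid crystals. For fixed $\tr>0$, the condition of Xu--Zhong \cite{XZ2} is the smallness of $C_0+\|\na u_0\|_{L^2}^2$.

For \emph{incompressible} fluids with merely bounded density, critical velocities have been handled by Zhang \cite{Zh} in $\dot B^{1/2}_{2,1}$, by Hao--Shao--Wei--Zhang \cite{HSWZ} in $\dot H^{1/2}$, and in \cite{HSWZZ} in $\Bs$. There the maximum of the density is conserved. Our aim is a theorem of this strength for compressible flows, where the maximum of the density turns out not to be controlled by the critical norms.

We first fix notation. We write $\int f=\int_{\R^3}f\,dx$ and $\|f\|_r=\|f\|_{L^r(\R^3)}$, and we set $D^{k,r}=\{f:\na^kf\in L^r\}$, $D^k=D^{k,2}$ for $k\ge2$, and $D^1=\{f\in L^6:\na f\in L^2\}$. We use the Besov norms
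\[
\|f\|_{\Bs}^2\triangleq\sup_{j\in\mathbb Z}2^j\int_{2^{j-1}<|\xi|\le2^j}|\hat f|^2d\xi,\qquad
\|f\|_{\dot B^{-1/4}_{4,\infty}}\triangleq\sup_{t>0}t^{1/8}\|e^{t\Delta}f\|_4,
\]
and recall that $\dot H^{1/2}\hookrightarrow\Bs\hookrightarrow L^{3,\infty}\hookrightarrow\dot B^{-1/4}_{4,\infty}$. With $\tilde P\triangleq P(\tr)$, the initial energy is
\[
C_0\triangleq\int\Big(G(\rho_0)+\frac12\rho_0|u_0|^2+\frac12|\na d_0|^2\Big),\qquad G(\rho)\triangleq\rho\int_{\tr}^\rho\frac{P(s)-\tilde P}{s^2}ds.
\]
Fix $\bar\rho>\tr$ and $q\in(3,6)$. As in \cite{LXZ}, the data are assumed to satisfy
\begin{equation}\label{data}
\begin{cases}
0\le\rho_0\le\bar\rho,\quad C_0<\infty,\quad(\rho_0-\tr,P(\rho_0)-\tilde P)\in H^2\cap W^{2,q},\\
u_0\in D^1\cap D^2,\quad d_0-{\bf 1}\in D^1,\quad\na d_0\in H^2,\quad|d_0|=1,
\end{cases}
\end{equation}
and, for some $g\in L^2$,
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P(\rho_0)+\na d_0\cdot\Delta d_0=\sqrt{\rho_0}\,g.
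\end{equation}
The size of the data is measured by
\[
\cN\triangleq[\rho_0]+[u_0]+\|\na d_0\|_{\dot B^{-1/4}_{4,\infty}},
\]
where
\begin{gather*}
[\rho_0]\triangleq\begin{cases}\sup_{s>0}s^{3/4}|\{P(\rho_0)>s\}|^{1/2},&\tr=0,\\[1mm]
\|\rho_0-\tr\|_{L^2+\Bs},&\tr>0,\end{cases}\\
[u_0]^2\triangleq\sup_{R>0}\inf_{v\in D^1}\Big(\frac1R\|\sqrt{\rho_0}(u_0-v)\|_2^2+R\|\na v\|_2^2\Big).
\end{gather*}
Taking for $v$ the part of $u_0$ with frequencies $|\xi|\le1/R$, or else $v\in\{0,u_0\}$, one finds
\begin{equation}\label{cmp}
[u_0]\le C(\bar\rho)\|u_0\|_{\Bs},\qquad[u_0]^2\le\|\sqrt{\rho_0}u_0\|_2\|\na u_0\|_2.
\end{equation}
Finally, let $T_1\triangleq\infty$ if $\tr=0$, let $T_1\triangleq1$ if $\tr>0$, and put $\sigma(t)\triangleq\min\{t,T_1\}$.

Our main result is the following.

\begin{thm}\label{thm1}
There are positive constants $\ve_0$ and $C$, depending only on $\mu,\lambda,A,\gamma,\tr$ and $\bar\rho$, with the following property. If the data satisfy \eqref{data}, \eqref{comp} and
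\begin{equation}\label{small}
\cN\le\ve_0,
\end{equation}
then \eqref{mass}--\eqref{ic} has a unique global classical solution such that, for $0<\tau<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
(\rho-\tr,P-\tilde P)\in C([0,T];H^2\cap W^{2,q}),\\
u\in C([0,T];D^1\cap D^2)\cap L^\infty(\tau,T;D^3\cap D^{3,q}),\\
u_t\in L^\infty(\tau,T;D^1\cap D^2)\cap H^1(\tau,T;D^1),\\
\na d\in C([0,T];H^2)\cap L^\infty(\tau,T;H^3),\\
d_t\in C([0,T];H^1)\cap L^\infty(\tau,T;H^2),\quad\na d_t\in H^1(\tau,T;L^2).
\end{cases}
\end{equation}
For all $t>0$ one has $0\le\rho\le C\sigma^{-1/\gamma}$ and
\begin{equation}\label{decay}
\sigma^{1/8}\|\na u\|_2+\sigma^{9/8}\|P-\tilde P\|_4^2+\|\na d\|_4+\sigma^{3/8}\|\na d\|_\infty\le C\cN\,t^{-1/8}.
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{t\to\infty}\Big(\|\rho-\tr\|_s+\int\sqrt\rho\,|u|^4+\|\na u\|_r+\|\na d\|_{W^{1,k}}\Big)=0
\end{equation}
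for $r\in[2,6)$ and $k\in(2,6)$, where $s\in(\gamma,\infty)$ if $\tr=0$ and $s\in(2,\infty)$ if $\tr>0$.
\end{thm}

The next two theorems show what fails at the critical exponent.

\begin{thm}\label{thm2}
Assume \eqref{data} and \eqref{comp}. Suppose that $d_0$, as a map from $\R^3\cup\{\infty\}$ to the unit sphere, is not homotopic to a constant. Then the maximal existence time of the solution in the class \eqref{class} satisfies
\[
T^*\le c_*C_0^2,
\]
where $c_*$ is an absolute constant. In particular, for every $\tr\ge0$ there is a family of data with $u_0=0$ and with $\|\na d_0\|_{\dot H^{1/2}}$ fixed, along which $C_0$, $T^*$ and $\|\na d_0\|_{\dot H^\beta}$, $0\le\beta<1/2$, all tend to zero.
\end{thm}

\begin{thm}\label{thm3}
Let $\tr>0$. For all $N,\delta>0$ there is $u_0\in C_c^\infty$ with $\|u_0\|_{H^{1/2}}\le\delta$ such that the solution with data $(\tr,u_0,{\bf 1})$ is global and $\sup_{\R^3\times[0,1]}\rho>N$.
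\end{thm}

\begin{rem}
Suppose that $\|(u_0,\na d_0)\|_{\dot H^\beta}\le M_0$ with $\beta\in(1/2,1]$. Then
\[
[u_0]^2\le C\sup_{R>0}\min\{C_0/R,\,M_0^2R^{2\beta-1}\}=CC_0^{1-1/(2\beta)}M_0^{1/\beta}.
\]
The same bound holds for $\|\na d_0\|_3^2$, and $[\rho_0]^2\le CC_0$. Thus the hypothesis of \cite[Theorem 1.1]{LXZ} implies \eqref{small}, up to the size of the threshold. By Theorem \ref{thm2}, the statement of \cite{LXZ} is false for every $\beta\in[0,1/2]$. By Theorem \ref{thm3}, its conclusion $\rho\le2\bar\rho$ fails for these $\beta$ even when $d$ is constant and $M_0$ is small. In particular that bound cannot be added to Theorem \ref{thm1}.
\end{rem}

\begin{rem}
For fixed parameters, the smallness conditions of \cite{Da,HLX,Wen,XZ2} imply \eqref{small} in the same sense. For \eqref{wen}, use \eqref{cmp} and $[\rho_0]^4\le\|P(\rho_0)\|_1\|P(\rho_0)\|_2^2$. On the other hand, let $\rho_0=\tr>0$ and $d_0={\bf 1}$, and let $u_0$ be $\delta|x|^{-1}{\bf 1}$, cut off smoothly at the scales $|x|\sim1/n$ and $|x|\sim n$. Then $\cN\le C\delta$ uniformly in $n$, while $C_0$ and $\|u_0\|_3$ tend to infinity. When $\tr=0$, the scaling \eqref{scal} below shows that $\ve_0$ is independent of $A$.
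\end{rem}

\begin{rem}
Apart from $\bar\rho$, no quantity in \eqref{data} or \eqref{comp} affects $\ve_0$ or $C$. We keep these assumptions in order to use the local theory of \cite{LXZ}; the strong solutions in \cite{XZ1,XZ2} need no compatibility condition. Theorem \ref{thm1} covers $\na d_0$ small in $L^3$. It does not cover all velocities that are small in $L^3$, nor the class $BMO^{-1}\times BMO$ known for incompressible liquid crystals \cite{Wa}.
\end{rem}

Let us describe the proof. The arguments of \cite{HLX,LXZ} rest on a uniform upper bound for $\rho$, which Theorem \ref{thm3} rules out. In our setting the effective viscous flux is small in $L^1(t/2,t;L^\infty)$ for each $t\le T_1$, but these bounds cannot be summed over dyadic intervals. We use two substitutes (Lemma \ref{density}). First, the excess $(\rho-\bar\rho)_+$ obeys a scale-invariant bound in $L^{12}$. The reason is that the excess created at an early time $s$ has size $s^{1/8}$, and is later amplified only by a small power of $t/s$. Second, the damping by the pressure gives $P\le C/\sigma$, whatever happened earlier. These two facts suffice for a truncated energy estimate, based on a splitting of the data in the manner of Calder\'on \cite{Ca}, and for Hoff's estimate of the material derivative, both applied one scale at a time.

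When $\tr>0$, sound waves matter for $t\ge1$, and no small energy is available to control them. We estimate the low frequencies by Duhamel's formula, and the high frequencies by the energy of the solution relative to its own low-frequency part.

The topological mechanism in Theorem \ref{thm2} is that of Huang--Lin--Liu--Wang \cite{HLLW}, who treated incompressible flows of small energy in a ball. Theorem \ref{thm3} comes from the failure of the embedding of $H^{3/2}$ in $L^\infty$; for norm inflation in other critical spaces see \cite{CMZ2}.

Section 2 contains the local theory and the estimates at unit scale. The lower-order and higher-order a priori estimates are proved in Sections 3 and 4, and the theorems in Section 5.

\section{Auxiliary lemmas}
Let $\dot f\triangleq f_t+u\cdot\na f$ and $\nu\triangleq2\mu+\lambda$, and set
\begin{gather*}
\theta\triangleq\dv u,\quad p\triangleq P-\tilde P,\quad F\triangleq\nu\theta-p,\quad h\triangleq|\na d|^2d-u\cdot\na d,\\
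M_{jk}\triangleq\partial_jd\cdot\partial_kd-\tfrac12|\na d|^2\delta_{jk},\quad
\bS(u)_{jk}\triangleq\mu\partial_ku^j+(\mu+\lambda)(\dv u)\delta_{jk},\quad\mathcal Lu\triangleq\dv\bS(u).
\end{gather*}
Note that $\mu+\lambda>0$. With $\bT\triangleq\bS(u)-p\,\mathbb I-M$, the equations give
\begin{equation}\label{eqs}
\rho\dot u=\dv\bT,\qquad\dot P=-\gamma P\theta,\qquad\Delta F=\dv(\rho\dot u+\dv M),\qquad d_t-\Delta d=h.
\end{equation}
We often use $\frac d{dt}\int f=\int(\dot f+\theta f)$ and $\frac d{dt}\int\rho f=\int\rho\dot f$. Testing \eqref{mom} with $u$ and \eqref{dir} with $-\Delta d$, and using $\Delta d\cdot\dot d=|\dot d|^2$, gives the energy identity
\begin{equation}\label{energy}
\int\Big(G(\rho)+\frac12\rho|u|^2+\frac12|\na d|^2\Big)+\int_0^t\big(\mu\|\na u\|_2^2+(\mu+\lambda)\|\theta\|_2^2+\|\dot d\|_2^2\big)ds=C_0.
\end{equation}

We take the local theory from \cite{LXZ}, with the numbering of the arXiv version.

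\begin{lem}\label{local}
Under \eqref{data} and \eqref{comp} there is a unique maximal solution, which satisfies \eqref{class} for $0<\tau<T<T^*$. For such $\tau,T$ one also has $\sqrt\rho\dot u\in L^\infty(0,T;L^2)\cap C([\tau,T];L^2)$, $\na u\in L^2(0,T;W^{1,q})$ and $\sqrt\rho u_{tt}\in L^\infty(\tau,T;L^2)$. If $T^*<\infty$, then for each $\tau\in(0,T^*)$
\begin{multline}\label{crit}
\sup_{\tau\le t<T^*}\big(\|\rho\|_\infty+\|\na u\|_2+\|\sqrt\rho\dot u\|_2+\|\na d\|_{H^2}+\|\na d_t\|_2\big)\\
+\int_\tau^{T^*}\big(\|\na\dot u\|_2^2+\|d_{tt}\|_2^2+\|\na^2d_t\|_2^2\big)dt=\infty.
\end{multline}
\end{lem}

Existence, uniqueness and regularity are in \cite[Proposition 5.1 and Section 5]{LXZ}. The last assertion is the continuation argument of that section. It relies on \cite[Lemmas 4.2--4.6]{LXZ}, whose proofs, started at time $\tau$, use only bounds for the energy and for the quantities in \eqref{crit}, and no smallness. From now on, ``solution'' refers to this class.

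For $R>0$ the rescaled functions
\begin{equation}\label{scal}
(\rho^R,u^R,d^R)(x,t)\triangleq(\rho,Ru,d)(Rx,R^2t)
\end{equation}
solve the same system with $A$ replaced by $R^2A$. The quantities $P,p,F,M$ acquire a factor $R^2$. For this reason, the constants in the remaining lemmas of this section depend only on $\mu,\lambda,\gamma$ and a number $K\ge1$, and \emph{not} on $A$.

Let $S_R=\chi(RD)$, where $\chi$ is a smooth radial cutoff supported in $|\xi|\le1$ and equal to $1$ for $|\xi|\le1/2$. Put $\Psi(s)\triangleq\min\{|s|,s^2\}$. At a given time, and for $f\in L^2$, put
\[
\|f\|_*\triangleq\sup\Big\{\int f\dv z:\ z\in D^1,\ \|\sqrt\rho z\|_2+\|\na z\|_2\le1\Big\}\le\|f\|_2.
\]

\begin{lem}\label{elliptic}
At any positive time at which $\|(\rho-K)_+\|_{12}\le K$,
\begin{align}
\|\na u\|_4&\le C\big(\|\na u\|_2+\|\sqrt\rho\dot u\|_2+\|p\|_4+\|M\|_4\big),\label{ell1}\\
\|\na F\|_4&\le C\big(\|\sqrt\rho\dot u\|_2+\|\na\dot u\|_2+\|\na M\|_4\big).\label{ell2}
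\end{align}
\end{lem}
\begin{proof}
Write $\na u=S_1\na u+(1-S_1)\na\mathcal L^{-1}(\rho\dot u+\na p+\dv M)$. Since $\sqrt\rho$ is bounded in $L^\infty+L^{24}$, the norm of $\rho\dot u$ in $L^2+L^{24/13}$ is at most $C\|\sqrt\rho\dot u\|_2$. For $12/7\le r\le2$, the operator $(1-S_1)\na\mathcal L^{-1}$ maps $L^r$ into $W^{1,r}\hookrightarrow L^4$. Bernstein's inequality and the Calder\'on--Zygmund theorem handle the other terms, and \eqref{ell1} follows.

Next, $\|\min\{\rho,K\}\dot u\|_4\le C(\|\sqrt\rho\dot u\|_2+\|\dot u\|_6)$ and $\|(\rho-K)_+\dot u\|_4\le K\|\dot u\|_6$. The equation for $F$ in \eqref{eqs} now gives \eqref{ell2}.
\end{proof}

The following truncated energy estimate does not involve $C_0$.

\begin{lem}\label{trunc}
Let $0<\eta\le1$, and let $v\in D^1$ and $\pi\in H^1$ be independent of time, with
\[
\|\na v\|_2+\|\na v\|_\infty\le\eta,\qquad\|\pi\|_\infty\le1/2,\qquad\|\na\pi\|_3\le K.
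\]
For a solution on $[0,1]$ set $E(t)\triangleq\int\big(\rho|u-v|^2+\Psi(p-\pi)\big)$. Suppose that $\tilde P\le K$ and
\[
\sup_{[0,1]}\|(\rho-K)_+\|_{12}\le K,\qquad\sup_{[0,1]}\|\pi\|_*\le\eta,\qquad E(0)+\int_0^1\|\na d\|_4^4\,dt\le\eta^2.
\]
Then $\sup_{[0,1]}E+\int_0^1\|\na u\|_2^2\,dt\le C\eta^2$.
\end{lem}
\begin{proof}
Split $p=p^\sharp+z+\pi$, where $p^\sharp\triangleq(p-1)_+$ and $z\triangleq\min\{p,1\}-\pi$. With $k\triangleq\tilde P+1$, let $\Phi(P)\triangleq0$ for $P\le k$ and
\[
\Phi(P)\triangleq\frac{P-k-\gamma k\big((P/k)^{1/\gamma}-1\big)}{\gamma-1}\qquad\text{for }P>k.
\]
Then $\gamma P\Phi'-\Phi=p^\sharp$, $0\le\Phi\le Cp^\sharp$ and $p^\sharp\le C(1+\Phi)$. Also $|z|\le K+1$ everywhere, and $z\ge1/2$ on $\{p>1\}$. Hence $\Phi+z^2$ is comparable to $\Psi(p-\pi)$, and $p^\sharp\le C\Psi(p-\pi)$. Since $|\dot z|\le C|\theta|+|u||\na\pi|$, we have
\begin{equation}\label{pot}
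\frac d{dt}\int\Phi=-\int p^\sharp\theta,\qquad\frac d{dt}\|z\|_2^2\le C\|z\|_2\|\na u\|_2.
\end{equation}

Testing the momentum equation with $w\triangleq u-v$ gives
\begin{equation}\label{kin}
\frac12\frac d{dt}\int\rho|w|^2+\int\bS(u):\na w=\int p\dv w+\int M:\na w-\int\rho\dot v\cdot w.
\end{equation}
Here $\dot v=u\cdot\na v$, so that $\|\sqrt\rho\dot v\|_2\le C\|u\|_6(\|\na v\|_3+\|\na v\|_{24/7})\le C\|\na u\|_2$. Moreover,
\[
\int p\dv w-\int p^\sharp\theta=-\int p^\sharp\dv v+\int(z+\pi)\dv w\le CE+C(E^{1/2}+\eta)(\|\na u\|_2+\eta).
\]
Adding \eqref{pot} and \eqref{kin} and using Young's inequality, we get
\[
\frac d{dt}\int\Big(\frac12\rho|w|^2+\Phi+z^2\Big)+\frac\mu2\|\na u\|_2^2\le C\big(E+\eta^2+\|\na d\|_4^4\big).
\]
Gronwall's inequality completes the proof.
\end{proof}

The last lemma of this section is a local-in-time form of Hoff's estimates \cite{Ho1}.

\begin{lem}\label{hoff}
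Let $0<\eta\le1$, $t_0\ge1$, $I=[t_0-\frac34,t_0]$ and $J=[t_0-\frac12,t_0]$. Suppose that $\int_I\|\na u\|_2^2\,dt\le\eta^2$ and that, on $I$,
\begin{gather*}
\|(\rho-K)_+\|_{12}\le K,\qquad P\le K,\qquad\|\na u\|_2+\|\sqrt\rho\dot u\|_2\le1,\\
\|p\|_*+\|p\|_4^2+\|\na d\|_4+\|\na d\|_\infty\le\eta.
\end{gather*}
Then
\[
\sup_J\big(\|\na u\|_2^2+\|\sqrt\rho\dot u\|_2^2\big)+\int_J\|\na\dot u\|_2^2\,dt\le C\eta^2,\qquad\int_J\big(\|F\|_4+\|F\|_\infty\big)dt\le C\eta^{1/2}.
\]
\end{lem}
\begin{proof}
We may take $t_0=1$. By \eqref{ell1} and Sobolev's inequality, $\|\na u\|_4+\|u\|_\infty\le C$ on $I$. The function $W\triangleq\na d$ solves $W_t-\Delta W=\na h$, and
\[
\|\na h\|_4\le C(\|\na W\|_4+\eta)\le C\eta^{1/2}\|\na^2W\|_4^{1/2}+C\eta.
\]
Let $\omega(t)\in[0,1]$ be smooth, with $\omega(\frac14)=0$ and $\omega=1$ on $[\frac38,1]$. Maximal regularity for the heat equation, applied to $\omega W$, yields
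\[
\|\omega\na^2W\|_{L^4(I;L^4)}\le C\eta+C\eta^{1/2}\|\omega\na^2W\|_{L^4(I;L^4)}^{1/2}.
\]
The left side is finite by \eqref{class}. Hence $\na W$, $\na^2W$ and $\dot W=\Delta W+\na h+u\cdot\na W$ have norms at most $C\eta$ in $L^4(\frac38,1;L^4)$. As $|\dot M|\le C|W||\dot W|$ and $|\na M|\le C|W||\na W|$,
\begin{equation}\label{Mdot}
\int_{3/8}^1\big(\|\dot M\|_2^2+\|\na M\|_4^2\big)dt\le C\eta^2.
\end{equation}

Set $X\triangleq\|\sqrt\rho\dot u\|_2$, $D\triangleq\|\na\dot u\|_2$ and $N\triangleq\|\na u\|_2+\eta$. Testing $\rho\dot u=\dv\bT$ with $\dot u$ gives $X^2\le CND+\eta X$. Together with \eqref{ell1} and $X+N\le2$, this shows
\begin{equation}\label{interp}
X^2+\|\na u\|_4^4\le C(ND+N^2).
\end{equation}
Applying $\partial_t+\dv(u\,\cdot)$ to $\rho\dot u^j=\partial_k\bT_{jk}$, we obtain
\[
\rho\ddot u^j=\partial_k\big(\dot\bT_{jk}+\theta\bT_{jk}-\bT_{jl}\partial_lu^k\big).
\]
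Since $P$, $p$ and $M$ are bounded, the tensor in parentheses differs from $\bS(\dot u)_{jk}$ by at most $C(|\na u|^2+|\na u|+|\dot M|)$. Testing with $\dot u$ therefore gives
\[
\frac d{dt}X^2+\mu D^2\le C\big(N^2+\|\na u\|_4^4+\|\dot M\|_2^2\big).
\]
We also have $\frac d{dt}\|\na u\|_2^2\le2ND+C\|\na u\|_3^3\le2ND+C(N^2+\|\na u\|_4^4)$. By \eqref{interp}, the function $Y\triangleq X^2+\|\na u\|_2^2$ satisfies
\[
Y'+\frac\mu2D^2\le C\big(N^2+\|\dot M\|_2^2\big),\qquad Y\le C(ND+N^2).
\]
Multiply the first inequality by $(t-\frac38)^2$ on $[\frac38,1]$. By the second one,
\[
2(t-\tfrac38)Y\le\frac\mu4(t-\tfrac38)^2D^2+CN^2.
\]
Integration and \eqref{Mdot} prove the first assertion. Then \eqref{ell1} gives $\|F\|_4\le C\eta^{1/2}$ on $J$, and the second assertion follows from \eqref{ell2}, \eqref{Mdot} and $W^{1,4}\hookrightarrow L^\infty$.
\end{proof}

\section{Time-independent lower-order estimates}
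In this section $C$ and $c$ denote positive constants depending only on $\mu,\lambda,A,\gamma,\tr$ and $\bar\rho$. For $0<T<T^*$ define
\begin{align*}
A_1(T)&\triangleq\sup_{0<t\le T}t^{1/8}\big(\sigma^{1/8}\|\na u\|_2+\sigma^{5/8}\|\sqrt\rho\dot u\|_2+\|\na d\|_4+\sigma^{3/8}\|\na d\|_\infty\big),\\
A_2(T)&\triangleq\sup_{0<t\le T}\int_{t-\sigma(t)/2}^t\big(\|F(s)\|_\infty+\sigma(s)^{-3/8}\|F(s)\|_4\big)ds.
\end{align*}
Let $f^L$ be the sharp Fourier projection of $f$ onto $|\xi|\le1$, and let $f^H\triangleq f-f^L$. Then $\|f^L\|_2\le C\|f\|_{L^1+L^2}$ and, for $f\in L^2$,
\begin{equation}\label{bern}
\|f^L\|_{L^4\cap L^\infty}+\|\na f^L\|_{L^2\cap L^\infty}\le C\|f^L\|_{\dot H^{3/4}}\le C\|f^L\|_{\Bs}.
\end{equation}
When $\tr>0$ we write
\[
a\triangleq\rho-\tr,\qquad m\triangleq\rho u,\qquad\kappa\triangleq P'(\tr),\qquad B(t)\triangleq\|(a^L,m^L)(t)\|_{\dot H^{3/4}},
\]
and for $T\ge1$ we define
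\[
A_3(T)\triangleq\sup_{1\le t\le T}t^{1/8}\big(\|u\|_4+B+\|a^H\|_2\big).
\]
We set $A_3(T)\triangleq0$ whenever $T<T_1$.

\begin{pro}\label{boot}
There are positive constants $\ve_0$ and $C$ with the following property. Suppose that $0<\ve\le\ve_0$, $\cN\le\ve$, $T<T^*$, and
\begin{equation}\label{hyp}
A_1(T)\le\ve^{1/2},\qquad A_2(T)\le\ve^{1/4},\qquad\text{and, if }T>T_1,\quad A_3(T)\le\ve^{1/2}.
\end{equation}
Then
\begin{equation}\label{concl}
A_1(T)+A_3(T)\le C\ve\le\tfrac12\ve^{1/2},\qquad A_2(T)\le C\ve^{1/2}\le\tfrac12\ve^{1/4}.
\end{equation}
\end{pro}

The proof occupies the rest of the section. In each lemma we assume $\cN\le\ve\le\ve_0$ and \eqref{hyp}, and we decrease $\ve_0$ as needed. If $\tr>0$, the definition of $[\rho_0]$ gives
\begin{equation}\label{a0}
\|a_0^H\|_2+\|a_0^L\|_{\Bs}\le C\ve.
\end{equation}
We begin with the estimates that replace the uniform bound of the density.

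\begin{lem}\label{density}
We have
\begin{align}
\|(\rho-\bar\rho)_+\|_{12}&\le Ct^{1/8}&&(0\le t\le\sigma(T)),\label{excess}\\
\|P\|_\infty&\le C/\sigma&&(0<t\le T).\label{Pbound}
\end{align}
If $\tr>0$, then for $0\le t\le T$ and $z\in D^1$,
\begin{equation}\label{poin}
\|z\|_2\le C\big(\|\sqrt\rho z\|_2+\|\na z\|_2\big).
\end{equation}
\end{lem}
\begin{proof}
Let $f\triangleq(\rho-\bar\rho)_+$ and $y\triangleq\|f\|_{12}$, so that $y(0)=0$. Where $f>0$ we have $p>0$, hence $\nu\theta\ge F$. Therefore
\[
\frac d{dt}\int f^{12}=-\int\big(11f^{12}+12\bar\rho f^{11}\big)\theta\le\frac{12}\nu\int\big(f^{12}+\bar\rho f^{11}\big)|F|,
\]
and $\nu y'\le\|F\|_\infty y+\bar\rho\|F\|_{12}$. Fix $t\le\sigma(T)$ and let $I_j=[2^{-j-1}t,2^{-j}t]$ for $j\ge0$. From \eqref{hyp} and $\|F\|_{12}\le\|F\|_4^{1/3}\|F\|_\infty^{2/3}$ we get
\[
\int_{I_j}\|F\|_\infty ds\le\ve^{1/4},\qquad\int_{I_j}\|F\|_{12}\,ds\le\ve^{1/4}(2^{-j}t)^{1/8}.
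\]
Gronwall's inequality gives
\[
y(t)\le Ct^{1/8}\sum_{j\ge0}2^{-j/8}\exp\big((j+1)\ve^{1/4}/\nu\big).
\]
This proves \eqref{excess} as soon as $\ve_0^{1/4}\le\nu(\log2)/16$.

Along a particle path, $P$ is either identically zero or positive. In the second case $Z\triangleq1/P$ solves $\nu\dot Z=\gamma+\gamma(F-\tilde P)Z$. Since $Z>0$ and $\tilde P\sigma\le C$,
\[
Z(t)\ge\frac\gamma\nu\int_{t-\sigma(t)/2}^t\exp\Big(-\frac\gamma\nu\int_s^t(\|F\|_\infty+\tilde P)ds'\Big)ds\ge c\,\sigma(t).
\]
This is \eqref{Pbound}.

Let $\tr>0$ and $f_-\triangleq(\frac34\tr-\rho)_+$. At $t=0$ and for $1<t\le T$ we have $|a^L|\le\tr/4$, by \eqref{bern}, \eqref{a0} and \eqref{hyp}. At these times $f_-\le|a^H|$, so $\|f_-\|_2\le C$. For $t\le\sigma(T)$,
\[
\frac d{dt}\|f_-\|_2^2=\int(f_-^2+2\rho f_-)\theta\le C\|f_-\|_2\|\na u\|_2\le Ct^{-1/4}\|f_-\|_2.
\]
Thus $|\{\rho<\tr/2\}|\le C$ on $[0,T]$. Using $\|z\|_6\le C\|\na z\|_2$ on this set gives \eqref{poin}.
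\end{proof}

\begin{lem}\label{split}
For every $R>0$ there is $v_R\in D^1$, with spectrum in $|\xi|\le1/R$, such that
\begin{equation}\label{vR}
R^{-1/2}\|\sqrt{\rho_0}(u_0-v_R)\|_2+R^{1/2}\|\na v_R\|_2\le C\ve.
\end{equation}
If $\tr>0$, then also $\|v_1\|_{\Bs}+\|m_0^L\|_{\Bs}\le C\ve$.
\end{lem}
\begin{proof}
Take an almost minimizing $v$ in the definition of $[u_0]$ and put $v_R\triangleq S_Rv$. Since $\|v-S_Rv\|_2\le CR\|\na v\|_2$, we obtain \eqref{vR}.

Let $\tr>0$. By \eqref{poin} at $t=0$, we have $v_1\in L^2$ and $\|v_1-v_R\|_2\le C\ve R^{1/2}$ for $R\ge1$. So the part of $v_1$ with frequencies $1/(2R)<|\xi|\le1/R$ has $L^2$ norm at most $C\ve R^{1/2}+2R\|\na v_R\|_2\le C\ve R^{1/2}$. This is the bound for $v_1$. Finally,
\[
m_0-\tr v_1=\rho_0(u_0-v_1)+a_0^Hv_1+a_0^Lv_1
\]
has $L^2$ norm at most $C\ve$, by \eqref{bern} and \eqref{a0}. The bound for $m_0^L$ follows.
\end{proof}

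The director is estimated by Kato's method \cite{Ka}.

\begin{lem}\label{director}
For $0<t\le T$ we have $\|\na d\|_4+\sigma^{3/8}\|\na d\|_\infty\le C\ve t^{-1/8}$.
\end{lem}
\begin{proof}
We use $\na d(t)=e^{t\Delta}\na d_0+\int_0^t\na e^{(t-s)\Delta}h(s)ds$. The first term is at most $\ve t^{-1/8}$ in $L^4$ and at most $C\ve t^{-1/2}$ in $L^\infty$. By \eqref{hyp},
\begin{align}
\|h(s)\|_4&\le\|u\|_6\|\na d\|_{12}+\|\na d\|_\infty\|\na d\|_4\le C\ve s^{-1/8}\sigma(s)^{-1/2},\label{h4}\\
\|h(s)\|_2&\le(\|u\|_4+\|\na d\|_4)\|\na d\|_4\le C\ve s^{-1/4}\qquad\text{if }s>T_1.\label{h2}
\end{align}
The operator $\na e^{s\Delta}$ has norm at most $Cs^{-1/2}$ on $L^4$, and at most $Cs^{-7/8}$ from $L^4$ to $L^\infty$. For $t\le2T_1$, \eqref{h4} therefore bounds the integral by $C\ve t^{-1/8}$ in $L^4$ and by $C\ve t^{-1/2}$ in $L^\infty$.

Now let $T_1=1$ and $t>2$. By \eqref{h4}, the intervals $(0,1)$ and $(t-1,t)$ contribute at most $C\ve t^{-1/8}$ to both norms. For $s\ge1$, the norm of $\na e^{s\Delta}$ from $L^2$ to $L^4\cap L^\infty$ is at most $Cs^{-7/8}$. By \eqref{h2}, the remaining interval contributes at most $C\ve\int_1^{t-1}(t-s)^{-7/8}s^{-1/4}ds\le C\ve t^{-1/8}$.
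\end{proof}

We next apply the lemmas of Section 2 at every scale up to $T_1^{1/2}$. Put
\[
\pi\triangleq0\ \text{ if }\tr=0,\qquad\pi\triangleq\kappa a_0^L\ \text{ if }\tr>0.
\]
If $\tr>0$, $\rho\le C$ and $|a^L|\le\tr/4$, then comparing $P(\rho)$ with $P(\tr+a^L)$ gives
\begin{equation}\label{taylor}
|p-\kappa a^L|\le C|a^H|+C|a^L|^2.
\end{equation}

\begin{lem}\label{short}
For $0<t\le\sigma(T)$ we have $A_2(t)\le C\ve^{1/2}$ and
\begin{equation}\label{sh1}
t^{1/4}\|\na u\|_2+t^{3/4}\|\sqrt\rho\dot u\|_2+t^{5/4}\|p\|_4^2+t^{3/4}\|\na\dot u\|_{L^2(t/2,t;L^2)}\le C\ve.
\end{equation}
If $\tr>0$ and $T\ge1$, then moreover
\begin{gather}
\sup_{[0,1]}\int\big(\rho|u-v_1|^2+\Psi(p-\pi)\big)+\int_0^1\|\na u\|_2^2\,dt\le C\ve^2,\label{sh2}\\
\sup_{[1/4,1]}\big(\|p-\pi\|_2+\|p\|_*+\|p\|_4^2\big)\le C\ve.\label{sh3}
\end{gather}
\end{lem}
\begin{proof}
Take $R=\sqrt t$ and consider the rescaled solution \eqref{scal} on $[0,1]$. We apply Lemma \ref{trunc} to it, with $K=C$, $\eta=C\ve$, and the functions $v\triangleq Rv_R(R\,\cdot)$ and $\pi^R\triangleq R^2\pi(R\,\cdot)$. The conditions on $\rho^R$ and $d^R$ follow from \eqref{excess} and Lemma \ref{director}. The condition on $v$, and the bound for the kinetic part of $E(0)$, follow from \eqref{vR} and Bernstein's inequality. It remains to check the conditions on the pressure.

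If $\tr=0$, then $|\{p^R(\cdot,0)>s\}|\le\ve^2s^{-3/2}$, so that
\[
\int\Psi(p^R(\cdot,0))\le\ve^2\int_0^\infty\Psi'(s)s^{-3/2}ds=6\ve^2.
\]
If $\tr>0$, then $R\le1$, so $R^2\tilde P\le C$. By \eqref{bern}, \eqref{a0} and \eqref{taylor},
\[
\|\pi^R\|_{L^4\cap L^\infty}+\|\na\pi^R\|_3+R^{-3/2}\|\na\pi^R\|_2+R^{-1/2}\|p^R(\cdot,0)-\pi^R\|_2\le C\ve.
\]
After rescaling, \eqref{poin} reads $\|z\|_2\le C(\|\sqrt{\rho^R}z\|_2+R^{-1}\|\na z\|_2)$. An integration by parts then gives $\|\pi^R\|_*\le CR^{-1}\|\na\pi^R\|_2\le C\ve$.

Thus Lemma \ref{trunc} applies in both cases, and for $R=1$ it gives \eqref{sh2}. On $[\frac14,1]$ the rescaled pressure is bounded, by \eqref{Pbound}. Hence $|p^R-\pi^R|^2\le C\Psi(p^R-\pi^R)$ there, and
\[
\|p^R-\pi^R\|_2+\|p^R\|_*\le C\ve,\qquad\|p^R\|_4^4\le C\|p^R-\pi^R\|_2^2+C\|\pi^R\|_4^4\le C\ve^2.
\]
For $R=1$ this is \eqref{sh3}. The other hypotheses of Lemma \ref{hoff}, with $t_0=1$ and $\eta=C\ve$, follow from \eqref{hyp} and Lemma \ref{director}. Scaling its conclusions back yields \eqref{sh1} and, since $t$ is arbitrary, the bound for $A_2$.
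\end{proof}

In the next two lemmas $\tr>0$ and $T\ge1$. We set
\[
b\triangleq a^L,\qquad v\triangleq m^L/\tr,\qquad Q\triangleq\big\|(1+\rho)|u|^2+|\na d|^2+\Psi(p)\big\|_{L^1+L^2}.
\]
For all $\rho\ge0$ one has $|p-\kappa a|+a^2/(1+\rho)\le C\Psi(p)$, and hence $|a||u|\le C\Psi(p)+(1+\rho)|u|^2$. Since $\tr u=m-au$, the low frequencies satisfy
\begin{equation}\label{low}
b_t+\tr\dv v=0,\qquad\tr v_t+\kappa\na b-\mathcal Lv=\dv\mathbb H,
\end{equation}
where $\mathbb H\triangleq-\big(\rho u\otimes u+M+(p-\kappa a)\mathbb I\big)^L-\tr^{-1}\bS\big((au)^L\big)$, and
\begin{equation}\label{HQ}
\|\mathbb H\|_2+\|(au)^L\|_2\le CQ.
\end{equation}

\begin{lem}\label{lowlem}
We have $A_3(1)\le C\ve$. For $1\le t\le T$ we have $B(t)\le C\ve t^{-1/8}$ and $Q(t)\le C\ve t^{-1/4}$.
\end{lem}
\begin{proof}
Since $\rho\le C+C\Psi(p-\pi)$ and $|v_1|\le1$,
\[
(1+\rho)|u|^2+\Psi(p)\le C\big((1+\rho)|u-v_1|^2+\Psi(p-\pi)\big)+C\big(|v_1|^2+\pi^2\big).
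\]
For $t\le1$ we estimate the first group in $L^1$ by \eqref{sh2} and \eqref{poin}, and the second in $L^2$ by \eqref{bern}. With Lemma \ref{director} this gives $\int_0^1Q\,dt\le C\ve^2$. For $t>1$ the density is bounded by \eqref{Pbound}, so $\Psi(p)\le C(b^2+|a^H|^2)$. By \eqref{hyp},
\begin{equation}\label{Qb}
Q\le C\big(\|u\|_4^2+\|\na d\|_4^2+B^2+\|a^H\|_2^2\big)\le C\ve t^{-1/4}.
\end{equation}

For $|\xi|\le1$, the Fourier symbol of the solution operator of the homogeneous system \eqref{low} is bounded by $Ce^{-c|\xi|^2t}$. This standard fact follows by differentiating $\kappa\tr^{-1}|\hat b|^2+\tr|\hat v|^2+\delta\operatorname{Re}(i\xi\hat b\cdot\overline{\hat v})$, with $\delta>0$ small. We also have
\[
\sum_{j\le0}2^{j/2}e^{-c4^jt}\le C(1+t)^{-1/4},\qquad\sup_{|\xi|\le1}|\xi|^{7/4}e^{-c|\xi|^2t}\le C(1+t)^{-7/8}.
\]
Duhamel's formula, \eqref{a0}, Lemma \ref{split} and \eqref{HQ} therefore give, for $1\le t\le T$,
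\[
B(t)\le C\ve t^{-1/8}+C\int_0^t(1+t-s)^{-7/8}Q(s)ds\le C\ve t^{-1/8}.
\]

At $t=1$ we have $\|u\|_4\le\|v_1\|_4+C\|u-v_1\|_{H^1}\le C\ve$, by \eqref{poin}, \eqref{sh1} and \eqref{sh2}. Also $\kappa a^H=(p-\pi)^H-(p-\kappa a)^H$ and $|p-\kappa a|\le Cp^2$, so \eqref{sh3} gives $\|a^H(1)\|_2\le C\ve$. Thus $A_3(1)\le C\ve$, and \eqref{Qb} holds at $t=1$ as well.
\end{proof}

For the high frequencies we use the relative energy (cf.\ \cite{FJN}) and the usual test function for the pressure (cf.\ \cite{Li}).

\begin{lem}\label{high}
For $1\le t\le T$ we have $\int_{t-1/2}^t(\|F\|_4+\|F\|_\infty)ds\le C\ve^{1/2}$ and
\begin{equation}\label{hi}
\|a^H\|_2+\|u\|_4+\|\na u\|_2+\|\sqrt\rho\dot u\|_2+\|p\|_4^2+\|\na\dot u\|_{L^2(t-1/2,t;L^2)}\le C\ve t^{-1/8}.
\end{equation}
\end{lem}
\begin{proof}
Put $\zeta(t)\triangleq\ve t^{-1/8}$, $r\triangleq\tr+b$, $e\triangleq P'(r)/(\gamma-1)$ and $w\triangleq u-v$. On $[1,T]$ we have $\rho\le C$, $|b|\le\tr/4$, $\rho-r=a^H$ and $\|u\|_4+\|a^H\|_2\le1$. By Lemma \ref{lowlem}, \eqref{bern}, \eqref{hyp} and \eqref{low},
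\begin{equation}\label{zeta}
\|(b,v)\|_{L^4\cap L^\infty}+\|\na(b,v)\|_{L^2\cap L^4}+\|(b_t,v_t)\|_2+\|u\|_4^2+\|M\|_2\le C\zeta.
\end{equation}
The identities $w=u^H-(au)^L/\tr$ and $m^H=\rho w+(a^H+b)v$ give
\begin{equation}\label{wm}
\|w\|_2\le\|\na u\|_2+C\zeta,\qquad\|m^H\|_2\le C\|\sqrt\rho w\|_2+C\zeta.
\end{equation}

Define
\[
\cE\triangleq\frac12\int\rho|w|^2+\int\Big(\frac{P(\rho)-P(r)}{\gamma-1}-e\,a^H\Big).
\]
This is comparable to $\|\sqrt\rho w\|_2^2+\|a^H\|_2^2$, so by \eqref{wm}
\begin{equation}\label{coer}
\cE\le C\big(\|\na u\|_2^2+\|a^H\|_2^2+\zeta^2\big).
\end{equation}
The second integral in $\cE$ has time derivative $-\int(p\theta+\rho u\cdot\na e+a^He_t)$. We add \eqref{kin}, which also holds for time-dependent $v$, and use $r\na e=\na P(r)$. The result is
\begin{align*}
\cE'+\int\bS(u):\na w={}&\int M:\na w-\int\rho w\cdot(v_t+u\cdot\na v+\na e)\\
&-\int(P(\rho)-P(r))\dv v-\int a^H(e_t+v\cdot\na e).
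\end{align*}
By \eqref{zeta}, it follows that
\begin{equation}\label{Eprime}
\cE'+\frac\mu2\|\na u\|_2^2\le C\zeta\cE^{1/2}+C\zeta^2.
\end{equation}

Next let $\psi\triangleq\na(-\Delta)^{-1}a^H$ and $\mathcal I\triangleq\int m\cdot\psi=\int m^H\cdot\psi$. Then $\|\psi\|_{H^1}\le C\|a^H\|_2$, $\|\psi_t\|_2\le\|m^H\|_2$ and $|\mathcal I|\le C(\cE+\zeta^2)$. The momentum equation gives
\[
\mathcal I'+\int p\,a^H=\int\big(\rho u\otimes u+M-\bS(u)\big):\na\psi+\int m^H\cdot\psi_t.
\]
Since $b$ and $a^H$ are orthogonal in $L^2$,
\[
\int p\,a^H=\int(P(\rho)-P(r))a^H+\int(P(r)-\tilde P-\kappa b)a^H\ge c\|a^H\|_2^2-C\|b\|_4^2\|a^H\|_2.
\]
With \eqref{zeta} and \eqref{wm} we deduce
\begin{equation}\label{Iprime}
\mathcal I'+c\|a^H\|_2^2\le C\|\na u\|_2^2+C\zeta^2.
\end{equation}

Let $\Lambda\triangleq\cE+\delta\mathcal I$, with $\delta>0$ small and fixed, so that $|\Lambda-\cE|\le\frac12\cE+\zeta^2$. From \eqref{coer}--\eqref{Iprime},
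\[
\Lambda'+c\Lambda+c\|\na u\|_2^2\le C\zeta^2.
\]
Also $\Lambda(1)\le C\ve^2$, by \eqref{coer}, \eqref{sh1} and Lemma \ref{lowlem}. Multiplying by $e^{ct}$ and integrating, we find
\begin{equation}\label{Edec}
\|a^H(t)\|_2^2+\int_{\max\{1,t-1\}}^t\|\na u\|_2^2\,ds\le C\zeta(t)^2.
\end{equation}
By \eqref{taylor}, \eqref{poin} and the boundedness of $a^H$, we then have on $[1,T]$
\[
\|p\|_*\le\|p-\kappa b\|_2+C\|\na b\|_2\le C\zeta,\qquad\|p\|_4^2\le C\big(\|a^H\|_2+\|b\|_4^2\big)\le C\zeta.
\]
These bounds, \eqref{Edec}, \eqref{Pbound}, \eqref{hyp} and Lemma \ref{director} allow us to apply Lemma \ref{hoff} with $t_0=t$ and $\eta=C\zeta(t)$. If $t<7/4$, the part of its interval $I$ lying in $[\frac14,1]$ is covered by \eqref{sh2} and \eqref{sh3}. This yields the bounds for $F$, $\na u$ and $\dot u$. Finally, $\|u\|_4\le\|v\|_4+C\|w\|_{H^1}\le C\zeta$ by \eqref{wm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
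Lemmas \ref{director} and \ref{short} give the required bounds for $A_1$ and $A_2$ up to time $\sigma(T)$. This suffices if $T<T_1$. Otherwise $\tr>0$ and $T\ge1$, and Lemmas \ref{director}, \ref{lowlem} and \ref{high} give the bounds on $[1,T]$, including that for $A_3$. Decreasing $\ve_0$ once more yields \eqref{concl}.
\end{proof}

\section{Higher-order estimates}
In view of Lemma \ref{local}, only the derivatives of the director remain to be estimated. In this section constants may depend on the solution and on $\tau$, but not on $t$.

\begin{lem}\label{higher}
Assume that $\cN\le\ve\le\ve_0$ and that \eqref{hyp} holds for every $T<T^*$. Let $0<\tau<T^*$. Then the supremum in \eqref{crit} is finite, and the integrand in \eqref{crit} has uniformly bounded integrals over the subintervals of $[\tau,T^*)$ of length at most one.
\end{lem}
\begin{proof}
By Section 3, \eqref{energy} and \eqref{ell1}, on $[\tau,T^*)$ we have
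\[
\|\rho\|_\infty+\|\na u\|_{L^2\cap L^4}+\|u\|_\infty+\|\sqrt\rho\dot u\|_2+\|\na d\|_{L^2\cap L^\infty}\le C.
\]
The integrals of $\|\na\dot u\|_2^2$ over the subintervals in question are uniformly bounded, by \eqref{sh1} and \eqref{hi}. The same is true of $\|\na^2d\|_2^2=\|\dot d\|_2^2+\|\na d\|_4^4$, by \eqref{energy}. Using $u_t=\dot u-u\cdot\na u$ and $\||\dot u||\na d|\|_2\le\|\dot u\|_6\|\na d\|_3$, we obtain
\[
\|d_t\|_2+\|\na h\|_2\le C(1+\|\na^2d\|_2),\qquad\|h_t\|_2\le C\big(1+\|\na\dot u\|_2+\|d_t\|_{H^1}\big).
\]
The equation $d_t-\Delta d=h$ gives
\begin{align*}
\frac d{dt}\|\na^2d\|_2^2+\|\na d_t\|_2^2+\|\na^3d\|_2^2&=\|\na h\|_2^2,\\
\frac d{dt}\|\na d_t\|_2^2+\|d_{tt}\|_2^2+\|\na^2d_t\|_2^2&=\|h_t\|_2^2.
\end{align*}
Integrate the first identity up to time $t$. If $t\le\tau+1$, start from $\tau$. Otherwise start from a time in $[t-1,t]$ at which $\|\na^2d\|_2^2$ does not exceed its mean over that interval. This bounds $\|\na^2d\|_2$, and then the integrals of $\|\na d_t\|_2^2$ over the subintervals. The same argument for the second identity bounds $\|\na d_t\|_2$ and the integrals of $\|d_{tt}\|_2^2+\|\na^2d_t\|_2^2$. Finally, $\|\na^3d\|_2\le\|\na d_t\|_2+\|\na h\|_2\le C$.
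\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take any $\ve>0$ with $\cN\le\ve\le\ve_0$, and consider the maximal solution of Lemma \ref{local}. The functions $A_1$ and $A_2$ are continuous and tend to zero as $T\to0$. By Proposition \ref{boot} and continuity, \eqref{concl} holds for all $T<T^*$ with $T\le T_1$. If $T_1=1<T^*$, this includes $A_3(1)\le\frac12\ve^{1/2}$. Since $A_3$ is continuous on $[1,T^*)$, a second continuity argument gives \eqref{concl} for all $T<T^*$. If $T^*$ were finite, Lemma \ref{higher} would contradict \eqref{crit}. Hence $T^*=\infty$.

The bound for $\rho$ is \eqref{Pbound}. Estimate \eqref{decay} follows from Lemmas \ref{director}, \ref{short} and \ref{high} on letting $\ve$ decrease to $\cN$.

For $t\ge1$, the quantities $\int G(\rho)$, $\|\rho\|_\infty$, $\|\sqrt\rho u\|_2$ and $\|\na d\|_{H^2}$ are bounded, by \eqref{energy} and Lemma \ref{higher}. So is $\|\na u\|_6\le C(\|\rho\dot u\|_2+\|p\|_6+\|M\|_6)$. By \eqref{decay}, $\|p\|_4$, $\|\na u\|_2$ and $\|\na d\|_4$ tend to zero. Now \eqref{limit} follows by interpolation, using
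\[
\int\sqrt\rho\,|u|^4\le\|\sqrt\rho u\|_2\|u\|_6^3,\qquad\|\na^2d\|_{8/3}^2\le C\|\na d\|_4\|\na^3d\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $T<T^*$. By \eqref{data} and \eqref{class}, $d-{\bf 1}\in C([0,T];W^{1,6})$. Hence $d(\cdot,t)$ extends continuously to $\R^3\cup\{\infty\}$ and is homotopic to $d_0$. By \eqref{energy}, there is a time $t\in(0,T)$ at which
\[
\|\dot d\|_2^2\le C_0/T,\qquad\|\na d\|_2^2\le2C_0.
\]
We work at this time. As $|d|=1$, we have $\dv M=\na d\cdot\Delta d=\na d\cdot\dot d$, so $\|\dv M\|_1\le\sqrt2\,C_0T^{-1/2}$.

We now use the test field from the monotonicity formula for harmonic maps. Fix $x_0$ and $r>0$, write $y=x-x_0$, and let $V\triangleq y/\max\{|y|,r\}$. Then $M:\na V$ equals $-|\na d|^2/(2r)$ for $|y|<r$, and equals $-|y\cdot\na d|^2/|y|^3$ for $|y|>r$. Since $M\in W^{1,1}$ and $|V|\le1$,
\[
\frac1{2r}\int_{B_r(x_0)}|\na d|^2dx\le-\int M:\na V=\int\dv M\cdot V\le\sqrt2\,C_0T^{-1/2}.
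\]
Let $d_r(x_0)$ be the mean of $d$ over $B_r(x_0)$. Poincar\'e's inequality gives, with an absolute constant $c_1$,
\[
1-|d_r(x_0)|^2=\frac1{|B_r|}\int_{B_r(x_0)}|d-d_r(x_0)|^2dx\le c_1C_0T^{-1/2}.
\]
Suppose that $T>4c_1^2C_0^2$. Then $|d_r|^2\ge1/2$ everywhere, for every $r$. The maps $d_r$ tend to ${\bf 1}$ at infinity and depend continuously on $r$ in the uniform norm. They converge uniformly to $d$ as $r\to0$, and to ${\bf 1}$ as $r\to\infty$ because $d-{\bf 1}\in L^6$. As in \cite{BN}, the maps $d_r/|d_r|$ then form a homotopy from $d$ to a constant. This is a contradiction, so $T^*\le4c_1^2C_0^2$.

For the last assertion, let $\omega$ be a smooth unit vector field, equal to ${\bf 1}$ outside the unit ball, with Hopf invariant one. For small $\delta>0$ take $d_0(x)=\omega(x/\delta)$ and $u_0=0$. Take $\rho_0=\tr$ if $\tr>0$, and $\rho_0=\delta e^{-|x|^2}$ if $\tr=0$. Then \eqref{data} and \eqref{comp} hold, $C_0\le C\delta$, and $\|\na d_0\|_{\dot H^\beta}=\delta^{1/2-\beta}\|\na\omega\|_{\dot H^\beta}$.
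\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $\bar\rho=\tr+1$. By \eqref{cmp} we may assume that $\delta\le1$ is so small that Theorem \ref{thm1} applies. Let $u_0=\na\phi$, where $\phi\in C_c^\infty$ is even and nonzero and $\|\na\phi\|_{H^{1/2}}\le\delta$. Since $H^{3/2}(\R^3)$ does not embed in $L^\infty$, the value $\phi(0)$ can be arbitrarily large. It therefore suffices to show that the bound $\rho\le N$ on $\R^3\times[0,1]$ implies $\phi(0)\le C_N$, with $C_N$ independent of $\phi$.

Assume this bound. By uniqueness, $d\equiv{\bf 1}$ and $u$ is odd in $x$, so $u(0,t)=0$. By \eqref{energy}, $\|p\|_{L^2\cap L^\infty}+\|\rho u\|_2\le C_N$ on $[0,1]$. Set
\[
\eta(R)^2\triangleq\int\min\{R^{-1},R|\xi|^2\}|\hat u_0|^2d\xi,\qquad\text{so that}\qquad\sup_R\eta(R)^2+\int_0^\infty\eta(R)^2\frac{dR}R\le C\delta^2.
\]
In the proof of Lemma \ref{short} we now have $p(\cdot,0)=\pi=0$ and $\na d=0$, and we may take $v_R=S_Ru_0$. Lemmas \ref{trunc} and \ref{hoff} then apply with $C\eta(R)$ in place of $C\ve$. Together with the rescaled form of \eqref{ell1}, this gives
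\[
\|\na u\|_2\le Ct^{-1/4}\eta(\sqrt t),\qquad\|\na u\|_4\le Ct^{-5/8}\eta(\sqrt t)+C_N\qquad(0<t\le1).
\]
We use Morrey's inequality $|u(x)|\le C|x|^{1/4}\|\na u\|_4$ for $|x|<\sqrt t$, and Hardy's inequality for $|x|>\sqrt t$. This yields
\begin{equation}\label{quad}
\int_0^1\!\!\int\frac{|u|^2}{|x|^3}dx\,dt\le C\int_0^1\big(t^{1/4}\|\na u\|_4^2+t^{-1/2}\|\na u\|_2^2\big)dt\le C\int_0^1\eta(\sqrt t)^2\frac{dt}t+C_N\le C_N.
\end{equation}

Following Lions \cite{Li} and Desjardins \cite{De}, we compare $\log\rho$ with $\Delta^{-1}\dv(\rho u)$. Let $k(x)\triangleq-x/(4\pi|x|^3)$, where $\pi$ now has its usual meaning, and put
\[
\Theta(t)\triangleq\int k\cdot\rho u=\big(\Delta^{-1}\dv(\rho u)\big)(0,t).
\]
Then $\Theta(0)=\tr\phi(0)$. Since $k\in L^{6/5}+L^2$, we have $|\Theta(1)|\le C\|(\rho u)(1)\|_{L^2\cap L^6}\le C_N$. By \eqref{eqs},
\[
F(0,t)=\int k\cdot\rho\dot u=\Theta'(t)-\int\na k:(\rho u\otimes u).
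\]
The integration by parts produces no term at the origin, because $u(0,t)=0$. For the same reason, \eqref{mass} gives $\nu\frac d{dt}\log\rho(0,t)=-F(0,t)-p(0,t)$. Integrating over $(0,1)$ and using $|\na k|\le C|x|^{-3}$ and \eqref{quad}, we obtain
\[
\nu\log\frac N{\tr}\ge\nu\log\frac{\rho(0,1)}{\tr}\ge\tr\phi(0)-C_N.
\]
This bounds $\phi(0)$, as required.
\end{proof}

\end{document}
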